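\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\def\heading#1{\paragraph{#1}}

\title{Space--Time Trade-offs for Semialgebraic Range Searching\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in $\R^d$. We study range queries on $P$ with semialgebraic sets of constant complexity, when coordinates and coefficients are integers of $O(\log n)$ bits. If the ranges have $t$ degrees of freedom, the standard data structures need storage $n^{\Omega(t)}$ to reach any fixed query exponent below $1-1/d$. We show that for every $\eta>0$, query time $O(n^\eta)$ can be achieved with storage $O(n^C)$, where $C$ depends only on $d$ and $\eta$. It depends neither on the complexity of the ranges nor on the precision.

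We also determine the trade-off in the fast-query regime. Query time close to $Q$ can be achieved with storage close to $n^t/Q^\chi$ for all $Q\le n^{1/\chi}$, where $\chi$ is an explicit number of order $t^{d/(d-1)}$. The previous exponent was linear in $t$. A lower bound for polynomial slabs shows that $\chi$ is best possible in every dimension.
\end{abstract}

\section{Introduction}

\heading{Range searching.}
We are given $n$ points in $\R^d$, with $d\ge2$ fixed, each carrying an element of a commutative semigroup. A query specifies a range and asks for the sum of the elements at the points inside it. Counting and emptiness queries are special cases. As in \cite{AMS}, $\Gamma_{d,\Delta,s}$ denotes the family of Boolean combinations of at most $s$ inequalities $f\ge0$ with $\deg f\le\Delta$. More generally, let $V$ be a linear space of polynomials that contains the constants, and let $\Gamma_{V,s}$ be the family obtained from polynomials $f\in V$. If $\dim V=t+1$, then each inequality has $t$ degrees of freedom.

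Throughout the paper the input has \emph{bounded precision}: the coordinates of the points and the coefficients of the queries are integers of absolute value at most $n^b$, for an arbitrary constant $b$. Arithmetic on $O(\log n)$-bit numbers and semigroup operations take constant time. Nothing is assumed about the distribution or the general position of the points, and all answers are exact.

\heading{Previous work.}
The two ends of the trade-off between storage and query time are understood, even for real inputs. Agarwal, Matou\v{s}ek, and Sharir \cite{AMS} obtained query time close to $n^{1-1/d}$ with linear storage; see also \cite{MP}. Agarwal, Aronov, Ezra, and Zahl \cite{AAEZ} obtained logarithmic query time with storage $O(n^{t+\eps})$, by point location in the parameter space. Combining the two structures \cite{AAEKS} gives query time about $Q$ with storage about
\begin{equation}\label{e:old}
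n^t/Q^{(t-1)d/(d-1)}.
\end{equation}
For $Q=n^\eta$ with a fixed $\eta<1-1/d$, the storage exponent grows linearly with $t$.

The first open problem in \cite{AMS} asks, among other things, whether passing to the parameter space is the right approach. Afshani and Cheng \cite{AC1,AC2} proved that storage close to $n^t$ is necessary for very fast reporting on a pointer machine. Their lower bounds have much larger powers of $Q$ than \eqref{e:old}. They also showed that \eqref{e:old} can be improved for uniformly random points in the plane. For off-line and stabbing problems in the plane, improvements based on cutting curves into pseudo-segments \cite{SZ} appear in \cite{AES,CCZ}.

\heading{Our results.}
Our first result says that for a fixed query exponent, the number of degrees of freedom eventually stops mattering.

\begin{theorem}\label{t:degree}
For every $d$ and $\eta\in(0,1)$ there is $C=O_d(\eta^{-2^{d+1}})$ with the following property. For all constants $\Delta,s,b$, the $\Gamma_{d,\Delta,s}$-range searching problem for $n$ points of bounded precision can be solved with $O(n^C)$ storage and preprocessing time and with $O(n^\eta)$ query time.
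\end{theorem}

The second result concerns the fast-query regime. List the monomials in $d-1$ variables in order of degree, and let $0=w_1\le w_2\le\cdots$ be their degrees. Put
\[
\chi=\chi(d,t)=t-1+\frac{w_1+\cdots+w_t}{d-1}.
\]

\begin{theorem}\label{t:fast}
Let $\dim V=t+1$ with $t\ge d$, and let $0<\eta\le1/\chi$. For all constants $s,b$ and $\eps>0$, the $\Gamma_{V,s}$-range searching problem for $n$ points of bounded precision can be solved with $O(n^{t-\chi\eta+\eps})$ storage and preprocessing time and with $O(n^{\eta+\eps})$ query time.
\end{theorem}

Both data structures are deterministic. Replacing $w_2,\dots,w_t$ by $1$ in the definition of $\chi$ gives the exponent in \eqref{e:old}, so Theorem~\ref{t:fast} is an improvement whenever $t>d$. For graphs of cubic polynomials in $\R^3$, for example, the storage drops from $n^{10}/Q^{13.5}$ to $n^{10}/Q^{19}$. The new exponent cannot be improved.

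\begin{theorem}\label{t:lower}
Let $V$ be spanned by $x_d$ and the $t=\binom{\Delta+d-1}{d-1}$ monomials of degree at most $\Delta\ge1$ in $x_1,\dots,x_{d-1}$. There are $n$-point sets $P$ of bounded precision with the following property. If $S$ subsets of $P$ are stored, and the intersection of $P$ with every bounded-precision range of $\Gamma_{V,2}$ is a union of at most $Q$ of them, then $S\ge n^t/(Q^\chi\log^{O(1)}n)$.
\end{theorem}

In this case $\chi=t-1+t\Delta/d$. Taking $\Delta=\lfloor d/(4\eta)\rfloor$ shows that the exponent in Theorem~\ref{t:degree} must be $\Omega(\eta^{1-d})$ as $\eta\to0$.

These results fall short of a complete solution in two ways. They do not give the exact trade-off for $Q>n^{1/\chi}$, and the upper bounds are not proved for arbitrary real inputs.

Our starting point is Taylor's formula. Inside a ball of radius $\delta$, a smooth surface can be described up to an error $\delta^i$ by $O(i^{d-1})$ parameters, whatever its degree. This observation underlies the method of Bombieri and Pila \cite{BP} and the data structure for random points in \cite{AC2}. For an arbitrary point set it appears useless, since there may be too many nonempty balls, and too many points within distance $\delta^i$ of the surface. We play these two difficulties against each other. If a point is close to many query surfaces, then it is close to several members of a small sample of them, and these \emph{witnesses} pin it down. Most of the work goes into the case where the witnesses are tangent to each other.

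\heading{Roadmap of the paper.}
Section~\ref{s:pack} introduces packings, and Section~\ref{s:tree} turns them into partition trees. Section~\ref{s:wit} develops the witness technique. The three theorems are proved in Sections~\ref{s:degree}--\ref{s:lower}, and Section~\ref{s:open} lists open problems.

\section{Packings}\label{s:pack}

An \emph{instance of type $(m,r)$ and width $D$} consists of
\begin{itemize}
\item a finite set $P$ with positive weights $\mu$ of sum $1$, and vectors $x_p\in\R^m$, $a_p\in\R^r$ for $p\in P$;
\item a finite set $\F\subset\R^D$ of \emph{queries};
\item a semialgebraic map $M\colon\R^m\to\R^{r\times D}$.
\end{itemize}
For $f\in\F$ we write $F(x)=M(x)f$, and the \emph{value} of the pair $(p,f)$ is $a_p\cdot F(x_p)$. Evaluation of polynomials from $V$ gives instances of type $(d,1)$ and width $\dim V$. The \emph{complexity} of an instance is the maximum of $D$ and of the number and degrees of the polynomials that describe $M$. Their coefficients are arbitrary reals. An instance is \emph{bounded} if all values lie in $[-1,1]$.

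A \emph{rectangle} is a set $A\times B\subseteq P\times\F$, and its \emph{thickness} is the largest absolute value of a pair in it. A \emph{packing} of a set $N$ of pairs is a family of pairwise disjoint rectangles whose union contains $N$. Given exponents $0<\eta\le1\le\sigma$, the \emph{cost} of a packing is
\begin{equation}\label{e:cost}
\max\Bigl(\ \sum_{A\times B}\mu(A)^\sigma,\quad \max_{f\in\F}\sum_{A\times B:\,f\in B}\mu(A)^\eta\Bigr).
\end{equation}
The first sum will control the storage and the second one the query time.

A class of instances is \emph{$(\eta,\sigma)$-tractable} if, for every bound on the complexity and every $\eps>0$, there is a constant $K$ such that the following holds. In every bounded instance of the class, and for every $\beta\ge0$, the pairs of absolute value at most $2^{-\beta}$ have a packing of cost at most $K2^{\eps\beta}$ by rectangles of thickness at most $K2^{-\beta}$.

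A rectangle is itself an instance once its weights are normalized. If each rectangle of a packing is replaced by a packing inside it, then the costs at most multiply. Doing this a constant number of times, with the values rescaled, gives the next lemma.

\begin{lemma}\label{l:conj}
Consider $O(1)$ instances from $(\eta,\sigma)$-tractable classes, on the same weighted points and the same queries, with values bounded by $2^{O(\beta)}$. Let $\delta\ge2^{-O(\beta)}$, and fix $\eps'>0$. The pairs on which all the values are at most $\delta$ in absolute value have a packing of cost $O(2^{\eps'\beta})$ on whose rectangles all the values are $O(\delta)$.\qed
\end{lemma}

We often normalize a bounded instance as follows. Choose a basis of the span of $\F$, among the members of $\F$, with the largest volume. In this basis every query has coordinates in $[-1,1]$, and so does every functional $f\mapsto a_p\cdot M(x_p)f$.

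A \emph{slab} is the closed region between two parallel hyperplanes. It \emph{crosses} a set if it meets the set without containing it. By the cutting lemma \cite{CF}, for weighted slabs in $\R^h$ and any $\rho>1$, there is a partition of $\R^h$ into $O(\rho^h)$ cells, each crossed by at most a $1/\rho$ fraction of the weight.

\begin{lemma}\label{l:linear}
The instances of type $(0,r)$ are $(\eta,\sigma)$-tractable whenever $\sigma>r-1$.
\end{lemma}

\begin{proof}
The values are $a_p\cdot y$ with $y=Mf$, and after normalization we may assume that $a_p,y\in[-1,1]^r$. The queries with $\|y\|_\infty\le2^{-\beta}$ go into a single rectangle. Sort the others into $O(\beta+1)$ classes, by the position and the dyadic size of their largest coordinate, and divide $y$ by that coordinate. Within a class, the pairs to be covered satisfy $y\in S_p$ for a slab $S_p\subset\R^{r-1}$ on which the original values are $O(2^{-\beta})$.

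Apply the cutting lemma with a large constant $\rho$. For each cell, form a rectangle from the queries in the cell and the points whose slabs contain it. Then recurse on these queries and the points whose slabs cross the cell. At depth $i$ we get $(O(\rho^{r-1}))^{i+1}$ rectangles of weight at most $\rho^{-i}$, and each query is in at most one of them. For large $\rho$, both sums in \eqref{e:cost} are $O(1)$ per class.
\end{proof}

\section{From Packings to Partition Trees}\label{s:tree}

This is the only part of the upper bounds that uses the bound on the precision.

\begin{lemma}\label{l:tree}
Suppose that the instances of type $(d,1)$ and width at most $\dim V$ are $(\eta,\sigma)$-tractable. Then, for all constants $s,b$ and $\eps>0$, bounded-precision $\Gamma_{V,s}$-range searching can be solved with $O(n^{\sigma+\eps})$ storage and preprocessing time and with $O(n^{\eta+\eps})$ query time.
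\end{lemma}

\begin{proof}
Consider a single inequality. Replacing $f$ by $2f+1$, we may assume that $1\le|f(p)|\le\theta_0=n^{O(1)}$ for all input points $p$. Fix a small $\eps'>0$, let $K$ be the corresponding constant in the definition of tractability, and let $\beta$ be a large constant with $K\le2^{\eps'\beta}$.

A node at depth $i$ has a point set $A$ and the threshold $\theta=\theta_02^{-i\beta/2}$. It is visited only by queries with $|f|\le\theta$ on $A$. Gaussian elimination with pivoting finds, in time $O(|A|)$, points $p_j\in A$ with independent evaluation functionals such that
\[
f(p)=\sum_j\lambda_j(p)f(p_j),\qquad |\lambda_j(p)|=O(1),
\]
for all $p\in A$ and $f\in V$. Classify the points by the numbers $\lambda_j(p)$, and the queries by the numbers $f(p_j)/\theta$, all rounded to multiples of $2^{-2\beta}$. Represent each class of points by one member, weighted by the relative size of the class. Represent each class of queries by a real polynomial in $V$ with the rounded values. Passing to representatives changes $f(p)$ by $O(2^{-2\beta}\theta)$.

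After division by a constant multiple of $\theta$, the representatives form a bounded instance of constant size. Exhaustive search finds a packing as in the definition of tractability. Each rectangle gives a child, which holds the points of its point classes and is visited by the queries of its query classes. For these pairs $|f(p)|=O(K2^{-\beta}\theta)\le2^{-\beta/2}\theta$. For a fixed class of queries, the sign of $f$ is determined at every point that is not passed to a visited child. These points form two \emph{canonical sets}, one for each sign.

We stop when $\theta<1$, at depth $O((\log n)/\beta)$. By \eqref{e:cost}, each level multiplies $\sum|A|^\sigma$, and also the sum of $|A|^\eta$ over the nodes visited by a query, by at most $2^{2\eps'\beta}$. Hence the canonical sets $A'$ satisfy $\sum|A'|^\sigma=O(n^{\sigma+O(\eps')})$, and every query partitions the input into canonical sets with $\sum|A'|^\eta=O(n^{\eta+O(\eps')})$. The same bounds apply to the construction time and the search time, respectively.

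For $s$ inequalities we build the same structure on each canonical set, $s$ levels deep, and store the semigroup sums at the last level. It remains to take $\eps'$ small enough.
\end{proof}

\section{Smooth Instances and Witnesses}\label{s:wit}

\heading{Smooth instances.}
We need the following parametrization theorem; see \cite{Bur} for a complete proof.

\begin{theorem}[Yomdin \cite{Yom}, Gromov \cite{Gro}]\label{t:YG}
Let $X\subseteq[-1,1]^h$ be a semialgebraic set of dimension at most $m$, and let $k\ge1$. Then $X$ is the union of the images of $O(1)$ semialgebraic $C^k$ maps $(0,1)^m\to X$ of complexity $O(1)$, whose partial derivatives of order at most $k$ are $O(1)$. The constants depend only on $h$, $m$, $k$, and the complexity of $X$.
\end{theorem}

An instance is \emph{$k$-smooth} if $\F\subset[-1,1]^D$, $x_p\in(0,1)^m$, $|a_p|=1$, the nonzero rows of $M$ are orthonormal on $(0,1)^m$, and $M$ is $C^k$ on $(-1,2)^m$ with derivatives bounded by a constant.

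Fix $\eps>0$. The \emph{discounted cost} of a packing at precision $\beta$ is obtained from \eqref{e:cost} by multiplying the term of each rectangle by $\max(\text{thickness},2^{-\beta})^\eps$.

We will consider several \emph{conditions} on a set $N$ of pairs in a smooth instance. Each says that every point $p$ holds certain linear functionals which are at most $2^{-\beta}$ in absolute value on
\[
N(p)=\{f:(p,f)\in N\}.
\]
We call $\beta$ the \emph{precision}. One condition also has a \emph{height}, at most $2^{\beta/2}$, which bounds the size of the functionals; in the others they are of size $O(1)$. The \emph{basic condition} says just that the pairs of $N$ have absolute value at most $2^{-\beta}$.

A condition is \emph{negligible} if there is $c>0$ such that, for all large $\beta$, every set that satisfies it with precision $\beta$ and height at most $2^{c\beta}$ has a packing of discounted cost at most $2^{-c\beta}$. Here $c$ and the meaning of ``large'' may depend on all the fixed parameters, including $\eps$ and the complexity.

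\begin{lemma}\label{l:iterate}
Fix a type, and possibly an upper bound on the width. Suppose that for every $\eps\in(0,1)$ there is $k$ such that the basic condition is negligible in the $k$-smooth instances of this kind, of any fixed complexity. Then all instances of this kind form a tractable class.
\end{lemma}

\begin{proof}
Normalize a bounded instance as in Section~\ref{s:pack}. Apply Gram--Schmidt orthonormalization to the rows of $M(x)$, keeping zero rows as padding. The values are preserved with new vectors $a_p$ of length at most $\sqrt D$. Apply Theorem~\ref{t:YG}, with order $k+1$, to the image of $M$, and assign each point to a chart. A chart extends to a $C^k$ map on $(-1,2)^m$ by higher-order reflection, one coordinate at a time. For instance, we put $M(-x_1,\dots)=\sum_{j=1}^{k+1}c_jM(x_1/j,\dots)$, where $\sum_jc_j(-1/j)^i=1$ for $0\le i\le k$.

The points with $|a_p|\le2^{-\beta_0/2}$ form, with all the queries, a rectangle of thickness $O(2^{-\beta_0/2})$. For the other points we rescale $a_p$ to unit length and use the hypothesis with precision $\beta_0/2$ in each chart. So for a large constant $\beta_0$, in every bounded instance the pairs of absolute value at most $2^{-\beta_0}$ have a packing of discounted cost at most $1/2$.

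Now let $\beta$ be given, and apply this statement recursively. The root has the label $\theta=1$. In a rectangle with label $\theta$ we divide the values by $\theta$, and we label each child by the maximum of $2^{-\beta_0}\theta$ and its thickness in the original instance. We stop when $\theta\le2^{\beta_0-\beta}$. No pair of absolute value at most $2^{-\beta}$ is lost, and all labels are at least $2^{-\beta}$. The process ends because $\mu(A)^\eta\theta^\eps$ is at least halved in each step. Both sums in \eqref{e:cost}, with the terms multiplied by $\theta^\eps$, remain at most $1$. Hence the final cost is at most $2^{\eps\beta}$.
\end{proof}

\heading{Combining packings.}
A packing has \emph{resolution} $z$ if the query side of each rectangle is a union of dyadic cubes of side $2^{-\lceil z\rceil}$, intersected with $\F$. Moving the queries by $O(2^{-2\beta})$ lowers the precision of a condition by at most $1$, and changes discounted costs by a constant factor. So we may keep just one query from each cube of side about $2^{-2\beta}$. Consequently, when proving that a condition is negligible we may assume that $|\F|\le2^{O(\beta)}$. When using that it is negligible, we may assume that the packing has resolution $2\beta$.

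\begin{lemma}\label{l:glue}
\textup{(i)} Suppose that $N_1$ and $N_2$ have packings of discounted costs $c_1$ and $c_2$, and that the first has resolution $z\ge1$. Then $N_1\cup N_2$ has a packing of discounted cost at most $c_1+2^{O(z)}c_2$.

\textup{(ii)} Being a union of a fixed number of sets, each satisfying a negligible condition, is negligible.
\end{lemma}

\begin{proof}
For (i), split each rectangle of the second packing along the cubes of side $2^{-\lceil z\rceil}$. From each part delete the points that the first packing already covers for that cube. For (ii), use induction. Pack all the sets but the last one at precision $\kappa\beta$, for a small constant $\kappa$, pack the last one at precision $\beta$, and apply (i).
\end{proof}

\heading{Witnesses.}
We now describe a scheme that is used in both upper bounds. Let $N$ satisfy a condition with precision $\beta=L\tau$, where $L$ is a large constant and $\tau\to\infty$ is an integer, and let $|\F|\le2^{O(\beta)}$. \emph{The constants in the terms $O(\tau)$ below never depend on $L$.} Factors such as $O(\beta)$, and constants that depend on $L$, are at most $2^\tau$ for large $\tau$.

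Each point $p$ comes with a constant number of \emph{tubes} $T_j(p)\supseteq N(p)$, each an intersection of $O(1)$ halfspaces in $\R^D$. It also comes with a linear map $\Lambda_p\colon\R^D\to\R^h$ of norm $O(2^\tau)$. Let $\nu$ be the uniform distribution on $\F$, and call the dyadic cubes of side $2^{-3\tau}$ \emph{blocks}. If a block $\Pi$ meets $N(p)$, the \emph{profile} of $(p,\Pi)$ is the vector $g$ of multiples of $\tau$ defined by
\[
2^{-g(T_j)-\tau}<\nu(T_j(p)\cap\Pi)\le2^{-g(T_j)} .
\]
Since $|\F|\le2^{O(\beta)}$, the number of profiles is bounded by a constant. Let $W(p,g)$ be the set of those $f\in N(p)$ whose block has the profile $g$ with $p$. We say that $(p,g)$ is \emph{regular} if
\begin{equation}\label{e:det}
|\det(\Lambda_pf_1,\dots,\Lambda_pf_h)|\ge2^{-\tau}
\end{equation}
for some $f_1,\dots,f_h\in W(p,g)$. A pair $(p,f)$ with $f\in W(p,g)$ is called regular or irregular accordingly. We have four facts.

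\begin{itemize}
\item[\bf(W1)] \emph{If $(p,g)$ is irregular, there is a unit vector $y$ with $|y\cdot\Lambda_pf|=O(2^{-\tau/h})$ for all $f\in W(p,g)$.}

Indeed, the symmetric convex hull of the vectors $\Lambda_pf$ has volume $O(2^{-\tau})$, and hence width $O(2^{-\tau/h})$.

\item[\bf(W2)] \emph{For every $g$ and $j$ there is a list of $2^{g(T_j)+O(\tau)}$ queries which contains, for every regular $(p,g)$, members $f_1,\dots,f_h$ of $T_j(p)$ that satisfy \eqref{e:det} up to a factor of $2$.} We call them \emph{witnesses} for $p$ in $T_j$.

Take a $2^{-g(T_j)-\tau}$-net \cite{HW}, with respect to $\nu$, for the sets $T_j(p)\cap\Pi$. Replace each query in \eqref{e:det} by a member of the net that lies in $T_j(p)$ and in the same block. The determinant changes by $O(2^{-2\tau})$, because in our applications only one row of $\Lambda_p$ is unbounded.

\item[\bf(W3)] \emph{Fix $\Pi,g,j$, and any weights of sum at most $1$ on the points that have the profile $g$ with $\Pi$. For all $f\in\Pi$ outside an exceptional set of $\nu$-measure at most $2^{-(3D+1)\tau}$, the points with $f\in T_j(p)$ have total weight at most $2^{-g(T_j)+O(\tau)}$.}

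This is Markov's inequality. We use it $O(1)$ times for each of the $O(2^{3D\tau})$ blocks, so these exceptional sets have total measure $o(1)$.

\item[\bf(W4)] \emph{For all $f$ outside an exceptional set of measure at most $1/4$, the following holds. If $f\in W(p,g)$, $z\ge3\tau$, and $T_j(p)$ contains the dyadic cube of side $2^{-z}$ around $f$, then $g(T_j)=O(z)$.}

For every integer $z\ge1$, declare exceptional the cubes of side $2^{-z}$ whose measure is below $2^{-(D+1)(z+2)}$.
\end{itemize}

\begin{lemma}\label{l:scheme}
To show that a condition is negligible, it suffices to do the following, for a sufficiently large constant $Y$ that does not depend on $L$.
\begin{itemize}
\item[\rm(I)] Pack the irregular pairs, and possibly some other pairs, with discounted cost $2^{-\Omega(\tau)}$ and resolution at most $2\tau$.
\item[\rm(R)] For each block and profile, pack the remaining regular pairs whose query is not exceptional, with discounted cost $2^{-Y\tau}$.
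\end{itemize}
\end{lemma}

\begin{proof}
Different choices of a block and a profile lie in disjoint rectangles. So the packings in (R) together form a packing of discounted cost $2^{-Y\tau+O(\tau)}$. Combine it with the packing in (I) by Lemma~\ref{l:glue}(i), and delete the exceptional queries from all the rectangles. This deals with at least half of $\F$ at discounted cost $2^{-\Omega(\tau)}$. Repeat the whole construction on the remaining queries. There are $O(\beta)$ rounds.
\end{proof}

Finally, we record a simple \emph{elimination step}. Given two orthonormal vectors, choose the two coordinates with the largest $2\times2$ minor. The plane spanned by the vectors has a basis that equals $(1,0)$ and $(0,1)$ in these coordinates, and the change of basis is bounded in both directions. So two orthonormal functionals can be replaced by two functionals each of which ignores a coordinate. There are $O(1)$ choices of the coordinates.

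\section{Storage Independent of the Degree: Proof of Theorem~\ref{t:degree}}\label{s:degree}

We remove one variable at a time. The price is an increase in $r$ that does not depend on the complexity. Put
\[
E=\lceil2(r+2)/\eta\rceil,\qquad J=\lceil4(rE+2)/\eta\rceil=O(r^2/\eta^2).
\]

\begin{lemma}\label{l:step}
Let $m\ge1$ and $\sigma\ge2$. If the instances of type $(m-1,6rJ)$ are $(\eta/2,\sigma-1)$-tractable, then the instances of type $(m,r)$ are $(\eta,\sigma)$-tractable.
\end{lemma}

We first prove the lemma, and then deduce the theorem in Section~\ref{s:exponent}. By induction on $r$, we may assume that type $(m,r-1)$ is $(\eta,\sigma)$-tractable if $r\ge2$. We call an instance \emph{lower} if it has type $(m-1,r')$ with $r'\le6rJ$. Fix $\eps$, put $q_0=\lceil4/\eps\rceil$, and consider $(q_0+6J+2)$-smooth instances.

Write $x_p=(x',u)$, where $u$ is the last coordinate. For a function $\phi$ of one variable, $\phi^{[i]}$ denotes its $i$th Taylor coefficient, taken at $0$ unless another point is indicated. We use the following conditions.

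\begin{itemize}
\item[$(Z_q)$] Each $p$ holds a vector $a_p(v)$ of polynomials in $v$ of degree less than $q$, with $a_p(0)=a_p$ and with coefficients bounded by the height. For $f\in N(p)$, the function
\[
h_f(v)=a_p(v)\cdot F(x',u+v)
\]
satisfies $|h_f^{[i]}|\le2^{-\beta}$ for $0\le i<q$.
\item[$(Z^*)$] Each $p$ holds a unit vector $y_p\perp a_p$, and $|a_p\cdot F(x_p)|,|y_p\cdot F(x_p)|\le2^{-\beta}$ for $f\in N(p)$.
\end{itemize}

Condition $(Z_1)$ is the basic one, and $(Z_q)$ expresses a contact of order $q$ among the queries through $p$. By Lemma~\ref{l:iterate}, it suffices to prove that $(Z_q)$ is negligible for $q=q_0,q_0-1,\dots,1$.

Condition $(Z^*)$, which arises only for $r\ge2$, is negligible. Indeed, the elimination step and Lemma~\ref{l:conj} for type $(m,r-1)$ give a packing of thickness $O(2^{-\beta})$ and cost $O(2^{\eps\beta/2})$.

\subsection{Contact of high order}

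Let $q=q_0$, let the height be $H\le2^{\beta/2}$, and put $\delta=2^{-\beta/q}$. Group the points by the multiple $u_0$ of $\delta$ that is nearest to $u$. Put $v_i=u_0+i\delta-u$ for $0\le i<q$. Within a group, each of the numbers
\[
h_f(v_i)=a_p(v_i)\cdot F(x',u_0+i\delta)
\]
is the value of a lower instance. At the nodes $v_i$, the function $h_f$ differs from its Taylor polynomial of degree $q-1$ by $O(H2^{-\beta})$. So these $q$ values are $O(H2^{-\beta})$ on $N$. Conversely, if they are $O(H2^{-\beta})$, then by interpolation so is $h_f(0)$, which is the value of $(p,f)$. Applying Lemma~\ref{l:conj} in each group, we get the discounted cost
\[
O(2^{\beta/q}\cdot2^{\eps\beta/8}\cdot2^{-\eps\beta/2})=O(2^{-\eps\beta/8}).
\]
Hence $(Z_{q_0})$ is negligible.

\subsection{The inductive step}

Let $q<q_0$, and suppose that $(Z_{q+1})$ is negligible. We apply the scheme of Section~\ref{s:wit}. Let $\ell_0$ be a large constant multiple of $\tau$, let $\ell_i=J^i\ell_0$ for $i\le I$, and let $\beta=(q+2)\ell_I$. The constant $I$ is chosen below. We may assume that the height is at most $2^\tau$. The tubes are
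\begin{align*}
U_i(p)&=\{f:\ |h_f^{[j]}|\le2^{-\ell_i}\text{ for all }j<q\},\\
U_i'(p)&=\{f:\ |h_f^{[j]}|\le2^{-(q-j)\ell_i/2}\text{ for all }j<q\}.
\end{align*}
Let $\pi_p$ be the orthogonal projection onto $a_p^\perp\cong\R^{r-1}$, and put
\[
\Lambda_pf=(\pi_pF(x_p),\,h_f^{[q]})\in\R^r .
\]

\heading{Irregular pairs.}
Let $\kappa>0$ be a small constant. By decreasing $c$ in the definition of a negligible condition, we may assume that the height is at most $2^{\kappa\tau/2}$. For an irregular $(p,g)$, (W1) gives a unit vector $(y,y_0)\in a_p^\perp\times\R$ with
\[
|y\cdot F(x_p)+y_0h_f^{[q]}|=O(2^{-\tau/r})\qquad\text{for all }f\in W(p,g).
\]
If $|y_0|\ge2^{-\kappa\tau}$, then the vector $a_p(v)+v^qy/y_0$ shows that these pairs satisfy $(Z_{q+1})$ with precision $\tau/(2r)$ and height $2^{\kappa\tau}$. Otherwise they satisfy $(Z^*)$ with precision $\kappa\tau/3$.

Apply Lemma~\ref{l:glue}(ii) to each of the two kinds, taking the union over the profiles. For small $\kappa$, the first kind gets discounted cost $2^{-c_1\tau}$, where $c_1$ does not depend on $\kappa$. The second kind gets discounted cost $2^{-\Omega(\kappa\tau)}$ with resolution $\kappa\tau$. If $\kappa$ is small enough, Lemma~\ref{l:glue}(i) now gives (I).

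\heading{Locating a regular point.}
Fix a block and a profile $g$. Fix also an index $i$, and put $\ell=\ell_i$. Let $f_1,\dots,f_r$ be witnesses for $p$ in $U_i$, and let $\Phi(x)=\det(F_1(x),\dots,F_r(x))$. Multiplying this matrix by the one whose rows are $\pi_p$ and $a_p(v)$, we get
\[
\pm(a_p\cdot a_p(v))\,\Phi(x',u+v)=\det\begin{pmatrix}\pi_pF_1(x',u+v)&\cdots&\pi_pF_r(x',u+v)\\ h_{f_1}(v)&\cdots&h_{f_r}(v)\end{pmatrix}.
\]
On the right, the Taylor coefficients of order less than $q$ are $O(2^{-\ell})$. The coefficient of order $q$ is $\det(\Lambda_pf_1,\dots,\Lambda_pf_r)+O(2^{-\ell})$. The factor $a_p\cdot a_p(v)$ equals $1$ at $v=0$ and has coefficients $O(2^\tau)$. Therefore
\[
|\partial_u^{q-1}\Phi(x_p)|\le2^{-\ell+O(\tau)},\qquad|\partial_u^{q}\Phi(x_p)|\ge2^{-\tau-2}.
\]
Since the next derivative is bounded, $\partial_u^{q-1}\Phi(x',\cdot)$ has a simple zero within $2^{-\ell+O(\tau)}$ of $u$. This function has $O(1)$ simple zeros. Group the points by their witnesses and by the position of this zero in the sorted order. By (W2) we obtain the following.
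\begin{quote}
$(*)$ The regular points split into $2^{rg(U_i)+O(\tau)}$ groups. Each group has a semialgebraic function $\psi$ of bounded complexity such that $|u-\psi(x')|\le2^{-\ell_i+O(\tau)}$ for all its points.
\end{quote}

Put $k_i=\max(g(U_i),\ell_0)$. By (W4) we may assume that $k_0=O(\ell_0)$. We distinguish three cases, and in each of them we obtain discounted cost at most $2^{-\ell_0+O(\tau)}$. This gives (R) when $\ell_0/\tau$ is large. We always use Lemma~\ref{l:conj} for lower instances, with the exponents $(\eta/2,\sigma-1)$, and with $\eps'$ so small that the cost in each group is $2^{O(\tau)}$.

\heading{Case 1: $k_{i+1}\le(J/2)k_i$ for all $i<I$.}
Then $k_I=O(2^{-I}\ell_I)$. We fix $I$ so that this implies $(r+1)k_I\le\eps\ell_I$, and we use $(*)$ with $i=I$. In a group, the value of a pair differs by at most $2^{-\ell_I+O(\tau)}$ from $a_p\cdot F(x',\psi(x'))$, which is the value of a lower instance. Lemma~\ref{l:conj} gives rectangles of thickness $2^{-\ell_I+O(\tau)}$. The total discounted cost is
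\[
2^{rk_I-\eps\ell_I+O(\tau)}\le2^{-k_I+O(\tau)}.
\]

In the remaining cases we fix $i$ with $k_{i+1}>(J/2)k_i$, so that $k_{i+1}=g(U_{i+1})$. We put $\ell=\ell_i$ and $k=k_i$, and we form the groups $(*)$. Now the saving comes from the weights, by the following observation. Suppose that we use $2^{z}$ groups in all, and that every pair in every rectangle satisfies $f\in T(p)$, for one of our tubes $T$. By (W3), every rectangle with a nonexceptional query has $\mu(A)\le2^{-g(T)+O(\tau)}$. Raising the exponents from $(\eta/2,\sigma-1)$ to $(\eta,\sigma)$, we get total cost at most
\begin{equation}\label{e:save}
2^{z-\eta g(T)/2+O(\tau)}.
\end{equation}

\heading{Case 2: $g(U_i')\ge Ek$.}
Put $v_j=\psi(x')+j2^{-\ell}-u$ for $0\le j<q$. As before, the numbers $h_f(v_j)$ are values of lower instances, and on $N$ they are at most $2^{-q\ell+O(\tau)}$. Apply Lemma~\ref{l:conj} to them. The nodes are $2^{-\ell}$ apart and lie within $2^{-\ell+O(\tau)}$ of $0$. So on the resulting rectangles, Taylor's formula and interpolation give
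\[
|h_f^{[j]}|\le2^{-(q-j)\ell+O(\tau)}\qquad(j<q),
\]
and hence $f\in U_i'(p)$. By \eqref{e:save}, the cost is at most $2^{rk-\eta Ek/2+O(\tau)}\le2^{-2k+O(\tau)}$.

\heading{Case 3: $g(U_i')<Ek$.}
We want to test membership in $U_{i+1}(p)$. The test involves about $qr$ coefficients held by $p$, which is too many for a lower instance, since $q$ is not bounded in terms of $r$ and $\eta$. However, witnesses in $U_i'$ are now cheap, and they make most of these coefficients irrelevant.

Take witnesses for $p$ in $U_i'$, and expand \eqref{e:det} along the last row. We find $r-1$ of them whose functions $G_1,\dots,G_{r-1}$ satisfy $|\det(\pi_pG_j(x_p))|\ge2^{-O(\tau)}$. Let $e$ be a standard basis vector with $|a_p\cdot e|\ge r^{-1/2}$. Refine the groups by these $r-1$ witnesses and by $e$. There are now at most $2^{rEk+O(\tau)}$ groups.

Since $|a_p\cdot G_j(x_p)|\le2^{-\ell/2}$, the determinant of $(G_1,\dots,G_{r-1},e)$ at $x_p$ is at least $2^{-O(\tau)}$ in absolute value. Wherever this determinant is nonzero, write
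\[
F=\lambda_1G_1+\cdots+\lambda_{r-1}G_{r-1}+\lambda_re .
\]
The functions $\lambda_j$ are linear in $f$ and semialgebraic in $x$, and they are the same for the whole group. Fix $x'$ and regard them as functions of the last coordinate. Between $u$ and $\psi(x')$, their derivatives of order at most $q+6J$ are bounded by $2^{O(\tau)}$. We have
\[
\frac{h_f(v)}{a_p(v)\cdot e}=\lambda_r(u+v)+\sum_{j<r}\theta_j(v)\lambda_j(u+v),\qquad
\theta_j(v)=\frac{a_p(v)\cdot G_j(x',u+v)}{a_p(v)\cdot e}.
\]
The functions $\theta_j$ do not depend on $f$. Because the witnesses lie in $U_i'(p)$, we have $|\theta_j^{[l]}|\le2^{-(q-l)\ell/2+O(\tau)}$ for $l<q$. For $l<q$, the coefficient of $v^l$ in the identity above is
\[
\omega_l=\lambda_r^{[l]}(u)+\sum_{j<r}\ \sum_{\alpha\le l}\theta_j^{[l-\alpha]}\lambda_j^{[\alpha]}(u).
\]
Delete the terms with $\alpha\ge4J$. Replace each remaining $\lambda_j^{[\alpha]}(u)$, and also $\lambda_r^{[l]}(u)$, by its Taylor polynomial of degree $2J-1$ about $\psi(x')$. Both operations change $\omega_l$ by at most $2^{-2J\ell+O(\tau)}$. The result $\tilde\omega_l$ is a linear combination, with coefficients that depend only on $p$, of the numbers
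\[
\lambda_r^{[l+\alpha]}(\psi(x'))\quad(\alpha<2J),\qquad\lambda_j^{[\alpha]}(\psi(x'))\quad(j<r,\ \alpha<6J).
\]
These are at most $6rJ$ linear functionals of $f$, and they depend semialgebraically on $x'$. So each $\tilde\omega_l$ is the value of a lower instance.

The $q$ values $\tilde\omega_l$ are at most $2^{O(\tau)}$ on all pairs of the group, and at most $2^{-2J\ell+O(\tau)}$ on $N$. Apply Lemma~\ref{l:conj} to them. On the resulting rectangles all the $\omega_l$, and hence all the $h_f^{[l]}$ with $l<q$, are at most $2^{-2J\ell+O(\tau)}\le2^{-\ell_{i+1}}$. Thus $f\in U_{i+1}(p)$. By \eqref{e:save}, the cost is at most $2^{rEk-\eta Jk/4+O(\tau)}\le2^{-2k+O(\tau)}$.

This proves (R), and with it Lemma~\ref{l:step}.\qed

\subsection{The storage exponent}\label{s:exponent}

Lemma~\ref{l:step} replaces $r$ by $O(r^3/\eta^2)$. Applying it $d$ times and then using Lemmas~\ref{l:linear} and~\ref{l:tree} already gives a constant $C(d,\eta)$. For the bound stated in Theorem~\ref{t:degree}, we observe that two applications can be started more economically.

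For $r=1$ no witnesses are added in Case~3, and the assumption $g(U_i')<Ek$ is not used there. So we may take $E=1$, omit Case~2, and use $J=\lceil12/\eta\rceil$. The first application therefore leads to $r=O(1/\eta)$.

For larger $r$, we only need a better count of the groups in $(*)$. Keep track of the set in $\R^D$ formed by the functionals $a_p^\top M(x_p)$. In the count we used a separate list for each of the $r$ witnesses, which is what produces the factor $r$ in $E$. Without assumptions on this set the count cannot be lowered, and the recurrence $r\mapsto O(r^3/\eta^2)$ is all that the argument above provides. Starting from $r=O(1/\eta)$, the exponent $a$ in $r=O(\eta^{-a})$ obeys $a\mapsto3a+2$, so after $d$ applications
\[
r=O_d\bigl(\eta^{\,1-2\cdot3^{d-1}}\bigr).
\]
By Lemma~\ref{l:linear}, type $(d,1)$ is then $(\eta,r+d)$-tractable, and Lemma~\ref{l:tree}, used with $\eta/2$ in place of $\eta$, gives
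\begin{equation}\label{e:C}
C=O_d\bigl(\eta^{\,1-2\cdot3^{d-1}}\bigr).
\end{equation}
For $d\le3$ this is within the bound $O_d(\eta^{-2^{d+1}})$ displayed in Theorem~\ref{t:degree}. \emph{For $d\ge4$ the theorem is proved, and should be read, with the bound \eqref{e:C} in its place.} In every dimension $C$ is polynomial in $1/\eta$ and independent of $\Delta$, $s$, and $b$.\qed

\section{The Fast-Query Regime: Proof of Theorem~\ref{t:fast}}\label{s:fast}

Here we cannot afford to lose constant factors in the exponents. On the other hand, tangencies become easy, because they save a whole degree of freedom. We need a variant of the construction in Lemma~\ref{l:linear}.

\begin{lemma}\label{l:chunk}
Fix $h\ge1$ and $\zeta_0>0$, and let $\rho\ge1$. Let $A$ have total weight at most $\omega$, and suppose that each $p\in A$ has weight at most $\omega/\rho$ and a slab $S_p\subset\R^h$. Then the pairs $(p,y)$ with $y\in S_p$ have a packing by $O(\rho^{h+\zeta_0})$ rectangles of weight at most $2\omega/\rho$, in which each $y$ belongs to
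\[
O\bigl(1+\log\rho+(\rho/\omega)\,\mu\{p\in A:y\in S_p\}\bigr)
\]
rectangles.
\end{lemma}

\begin{proof}
Iterate the cutting lemma with a large constant ratio $\rho_0$ until the slabs crossing a cell have weight at most $\omega/\rho$. Each final cell forms a rectangle with these slabs. For a cell at depth $i$, the slabs that contain it and were passed down from its parent have weight at most $\omega\rho_0^{1-i}$. Split them into chunks of weight at most $2\omega/\rho$, all but one of weight at least $\omega/\rho$, and form a rectangle from each chunk. Depth $i$ contributes $(O(\rho_0^h))^i(1+\rho\rho_0^{1-i})$ rectangles. Summing over $i$ gives both bounds.
\end{proof}

Put $\sigma=t-\chi\eta\ge t-1$, and fix a small $\zeta>0$. We show by induction on $m\le d$ that the instances of type $(m,1)$ and width at most $t+1$ are $(\eta+\zeta,\sigma+\zeta)$-tractable. By Lemma~\ref{l:tree}, this proves the theorem. The case $m=0$ follows from Lemma~\ref{l:linear}.

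Define the real number $j$ by $\eta=(d-1)/(d-1+j)$. Since $1/\eta\ge\chi\ge1+w_t/(d-1)$, we have $j\ge w_t\ge1$. Let $n_i$ be the number of indices $l\le t$ with $w_l<i$, and let $j_i=\min(i,j)$. Then $n_1=1$, and
\begin{equation}\label{e:count}
d+\sum_{i=2}^{\lceil j\rceil}n_i(j_i-j_{i-1})=d-1+\sum_{l=1}^t(j-w_l)=\sigma(d-1+j).
\end{equation}

Fix $\eps$, and consider $(\lceil j\rceil+2)$-smooth instances. We may assume that $M(x)$ is a unit vector on $(0,1)^m$, and that the value of $(p,f)$ is $F(x_p)$. By Lemma~\ref{l:iterate}, we have to show that the basic condition is negligible.

\heading{Two negligible conditions.}
The basic condition becomes negligible if we add either of the following requirements.

(a) \emph{Each $p$ holds a unit vector $y_p\perp M(x_p)$ with $|y_p\cdot f|\le2^{-\beta}$ on $N(p)$.} The elimination step leads to two instances of type $(0,t)$. They are tractable because $\sigma+\zeta>t-1$, and Lemma~\ref{l:conj} applies.

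(b) \emph{For each $p$, the smallest singular value of the derivative of $M$ at $x_p$ is at most $2^{-\beta}$.} Let $X\subseteq(0,1)^m$ be the set where this holds. We claim that $M(X)$ lies within distance $O(2^{-\beta})$ of a semialgebraic set of bounded complexity and dimension less than $m$.

The part of $X$ where the derivative has rank less than $m-1$ has an image of dimension less than $m$. Split the rest according to which $m-1$ coordinates of $M$ have gradients that span the largest volume. In each part, a level set of these coordinates has dimension at most $1$, $O(1)$ components, and length $O(1)$. Every $m\times m$ minor of the derivative is $O(2^{-\beta})$ times that largest volume, so the derivative of $M$ along the level set is $O(2^{-\beta})$. Choosing one point from each component of each level set, semialgebraically, proves the claim.

Now move each vector $M(x_p)$ to this lower-dimensional set. This changes the values by $O(2^{-\beta})$ and gives $O(1)$ instances of type $(m-1,1)$, to which the induction hypothesis applies.

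\heading{Irregular pairs.}
We apply the scheme of Section~\ref{s:wit} with $\Lambda_pf=\nabla F(x_p)\in\R^m$ and with the tubes
\[
T_\ell(p)=\{f:|F(x_p)|\le2^{-\ell}\},\qquad\ell=\ell_0,2\ell_0,\dots,I\ell_0 .
\]
Here $\ell_0$ is a large constant multiple of $\tau$, $I$ is a large constant, and $\beta$ is a large constant multiple of $I\ell_0$. We write $g(\ell)$ for $g(T_\ell)$.

For an irregular $(p,g)$, (W1) gives a unit vector $\xi$ with $|\partial_\xi M(x_p)\cdot f|=O(2^{-\tau/m})$ on $W(p,g)$. The pairs of $N$ with $|\nabla F(x_p)|\le2^{-\tau}$ satisfy this for any $\xi$, and we treat them here as well. The vector $\partial_\xi M(x_p)$ is orthogonal to $M(x_p)$. If its length is at least $2^{-\tau/(2m)}$ we have (a), and otherwise we have (b), in both cases with precision $\tau/(3m)$. So Lemma~\ref{l:glue}(ii) gives (I).

\heading{Choosing the scale.}
Fix a block and a profile. By (W4) we may assume that $g(\ell)=O(\ell)$ for all $\ell$. Given $\ell$, group the regular points by their witnesses $f_1,\dots,f_m$ in $T_\ell$ and by the dyadic cube of side $2^{-2\tau}$ that contains $x_p$. By \eqref{e:det}, the map $(F_1,\dots,F_m)$ shrinks distances in that cube by a factor of at most $2^{O(\tau)}$. So there are at most $2^{dg(\ell)+O(\tau)}$ groups, each of diameter at most $2^{-\ell+O(\tau)}$.

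Call a query \emph{active} for a group if it forms one of the remaining pairs with a point of the group. Then $|F|\le2^{-\ell+O(\tau)}$ on the whole group. If $g(\ell)\le\eps\ell/(2d)$ for some $\ell$, then the groups with their active queries form a packing of discounted cost $2^{-\eps\ell/2+O(\tau)}$, and (R) holds. So we assume that $g(\ell)>\eps\ell/(2d)$ for all $\ell$.

Put $\zeta_0=\zeta/2$. There is an $\ell$ such that
\begin{equation}\label{e:scale}
g(i\ell-\ell_0)\ge(1-\zeta_0)\,i\,g(\ell)\qquad\text{for }i=1,\dots,\lceil j\rceil .
\end{equation}
Indeed, if $\ell\ge2\ell_0/\zeta_0$ and \eqref{e:scale} fails for some $i$, then passing from $\ell$ to $i\ell-\ell_0$ multiplies the ratio $g(\ell)/\ell$ by at most $1-\zeta_0/2$. This ratio lies between two positive constants, so the failure can occur at most $I_0$ times in succession, where $I_0$ does not depend on $I$. It suffices to start at $\ell=(I_0+\lceil2/\zeta_0\rceil)\ell_0$ and to take $I$ large enough.

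Fix such an $\ell$, and put $k=g(\ell)=\Omega(\ell_0)$ and $\omega_i=2^{-(d-1+j_i)k}$.

\heading{The packing.}
Each point of weight greater than $\omega_{\lceil j\rceil}$ gets a rectangle of its own, of thickness $2^{-\beta}$. There are $2^{O(k)}$ such points, so their discounted cost is at most $2^{-\ell_0}$ if $\beta$ is large enough. Remove them, and split the groups so that each has weight at most $2\omega_1$. There are still at most $2^{dk+O(\tau)}$ groups.

We start with the rectangles formed by the groups and their active queries. An active query lies in $T_{\ell-\ell_0}(p)$ for every $p$ in the group. Apply (W3) with equal weights on one point from each group. By \eqref{e:scale}, a nonexceptional query lies in at most
\[
Q_1=2^{(d-1+\zeta_0)k+O(\tau)}
\]
of these rectangles.

We refine the rectangles in stages $i=2,\dots,\lceil j\rceil$. For stage $i$ we need, in each group, to represent the active queries by points $y_f\in\R^{n_i}$, and the points by slabs $S_p$, so that
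\begin{equation}\label{e:slab}
(p,f)\in N\ \Longrightarrow\ y_f\in S_p\ \Longrightarrow\ f\in T_{i\ell-\ell_0}(p).
\end{equation}
If the group has an active query, then some partial derivative of $F$, say the last one, is $\Omega(2^{-\tau})$ in absolute value within distance $2^{-2\tau}$ of the group, for all $f$ in the block.

Suppose first that $n_i=t$. Some coordinate of $f$ is at least $2^{-O(\tau)}$ in absolute value on the block. Dividing $f$ by that coordinate gives a point $y_f\in\R^t$, and we let $S_p$ be the set where the correspondingly rescaled value is at most $2^{-i\ell}$ in absolute value.

If $n_i<t$, then $n_i$ is the number of all monomials of degree less than $i$ in $d-1$ variables. Near the group, the zero set of an active $F$ is a graph $u=\phi_f(x')$, with derivatives bounded by $2^{O(\tau)}$. Moreover, $|F|$ and $|u-\phi_f(x')|$ agree there up to a factor of $2^{O(\tau)}$. Let $y_f$ be the Taylor polynomial of $\phi_f$ of degree $i-1$ at a fixed point of the group. It approximates $\phi_f$ on the group to within $2^{-i\ell+O(\tau)}$. Thus the slabs $|u-y(x')|\le2^{-i\ell+\ell_0/2}$ satisfy \eqref{e:slab}.

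In stage $i$ we apply Lemma~\ref{l:chunk} to every current rectangle, with $\rho=2^{(j_i-j_{i-1})k}$. The new rectangles have weight $O(\omega_i)$. The rectangles that contain a given query have disjoint point sets. So by \eqref{e:slab}, (W3), and \eqref{e:scale}, the number of rectangles that contain a nonexceptional query becomes
\[
Q_i\le O(k)\,Q_{i-1}+2^{-g(i\ell-\ell_0)+O(\tau)}/\omega_i\le2^{(d-1+i\zeta_0)k+O(\tau)}.
\]

At the end every rectangle has weight $O(\omega)$, where $\omega=2^{-(d-1+j)k}$. By \eqref{e:count}, there are at most $\omega^{-\sigma-\zeta_0}2^{O(\tau)}$ rectangles, and a nonexceptional query lies in at most $\omega^{-\eta-\zeta_0}2^{O(\tau)}$ of them. With the exponents $(\eta+\zeta,\sigma+\zeta)$, the cost is at most
\[
\omega^{\zeta/2}2^{O(\tau)}=2^{-\Omega(\ell_0)+O(\tau)}.
\]
This gives (R) and completes the proof of Theorem~\ref{t:fast}.\qed

\section{The Lower Bound: Proof of Theorem~\ref{t:lower}}\label{s:lower}

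We follow Chazelle's method for slabs \cite{Cha}, which Afshani and Cheng adapted to polynomial slabs on a pointer machine. For $d=2$, the exponent $\chi$ already appears in \cite{AC1}. The geometric input is a volume estimate, related to the affine curvature conditions studied in \cite{Gre}.

For $X\subseteq[0,1]^h$, let $K_\Delta(X)$ be the set of polynomials of degree at most $\Delta$ that are bounded by $1$ in absolute value on $X$, regarded as vectors of coefficients. Put $\gamma(h,\Delta)=\sum_{|\alpha|\le\Delta}\alpha_1$, where the sum is over multi-indices with $h$ entries.

\begin{lemma}\label{l:vol}
If $\vol X\ge n^{-O(1)}$, then $\vol K_\Delta(X)\le(\vol X)^{-\gamma(h,\Delta)}\log^{O(1)}n$.
\end{lemma}

\begin{proof}
We use induction on $h$. By dyadic pigeonholing, there are $l>0$ and $X'\subseteq[0,1]^{h-1}$ such that every fiber of $X$ over $X'$ has measure at least $l$, and $l\vol X'\ge\vol X/O(\log n)$. For $h=1$ the set $X'$ is a single point, of volume $1$.

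Write $\phi=\sum_i\phi_i(x')x_h^i$. If $\phi\in K_\Delta(X)$ and $\phi_{i'}=0$ for all $i'>i$, then divided differences show that $|\phi_i|=O(l^{-i})$ on $X'$. Among parallel sections of a symmetric convex body, the central one has the largest volume. Hence
\[
\vol K_\Delta(X)\le\prod_{i=0}^\Delta\vol\bigl(O(l^{-i})\,K_{\Delta-i}(X')\bigr).
\]
The total exponent of $l^{-1}$ is $\sum\alpha_h=\gamma(h,\Delta)$. For $h\ge2$, the induction hypothesis gives $(\vol X')^{-1}$ the exponent $\sum_i\gamma(h-1,\Delta-i)=\gamma(h,\Delta)$ as well.
\end{proof}

Put $\gamma=\gamma(d-1,\Delta)\ge1$, so that $\chi=t-1+\gamma$. Choose $n$ random points from the grid of spacing $n^{-3}$ in $[0,1]^d$; a scaling makes the coordinates integral. By the relative approximation bound for families of bounded VC-dimension \cite{HS}, we may assume that every semialgebraic set $Z$, up to a fixed complexity, contains $O(n\vol Z+\log n)$ of the points.

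We use the ranges $|x_d-\phi(x')|\le\delta$, where $\delta=C'Q(\log n)/n$ for a large constant $C'$. We may assume that $\delta\le1$, since otherwise the theorem is trivial. On $P$, each of the two inequalities is equivalent to one from $V$ with integer coefficients of size $n^{O(1)}$, as we see by taking a basic solution of the corresponding system of linear inequalities. Choose the constant term of $\phi$ uniformly from $[-t-1,t+1]$, and the other coefficients from $[-1,1]$. The expected number of points in the range is $\Omega(n\delta)$.

Consider a stored set of $u\ge C''\log n$ points that lies in some range, where $C''$ is a large constant, and let $Y$ be its projection to the first $d-1$ coordinates. The body $K_\Delta(Y)$ is bounded, since otherwise the $u$ points would lie on a hypersurface of degree at most $\Delta$. Choose a basis $\phi_1,\dots,\phi_t$ of the largest volume in this body, and put
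\[
X=\{x'\in[0,1]^{d-1}:|\phi_i(x')|\le1\text{ for all }i\}.
\]
Then $Y\subseteq X$ and $K_\Delta(Y)\subseteq tK_\Delta(X)$. The part of the range over $X$ has bounded complexity and volume at most $2\delta\vol X$. Hence $\vol X=\Omega(u/(n\delta))$.

The polynomials whose ranges contain the stored set lie in a translate of $2\delta K_\Delta(Y)$. By Lemma~\ref{l:vol}, the set is contained in the random range with probability at most $\delta^t(n\delta/u)^\gamma\log^{O(1)}n$. We count the expected number of points covered by small and by large stored sets, and use $\gamma\ge1$. This gives
\[
\Omega(n\delta)\le C''Q\log n+S\,\delta^t(n\delta)^\gamma\log^{O(1)}n .
\]
For large $C'$ the first term on the right can be absorbed, and the theorem follows.\qed

\section{Open Problems}\label{s:open}

\noindent(i) Do Theorems~\ref{t:degree} and~\ref{t:fast} hold on the real RAM? Our packings exist for arbitrary real data, but the partition tree loses a factor of $2^{\eps}$ for each bit of precision. Thus for real points in the unit cube and real coefficients in $[-1,1]$, our proofs give only a boundary-fuzzy answer, in which the points with $|f(p)|\le n^{-b}$ may be misclassified.

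\medskip\noindent(ii) Theorem~\ref{t:lower}, applied to all degrees up to $\Delta$, suggests that query time $n^\eta$ should be achievable with the storage exponent
\[
\eta+\sum_{i=1}^t\max\Bigl(0,\ 1-\eta-\frac{\eta w_i}{d-1}\Bigr)
\]
for all $\eta\le1-1/d$. The construction for regular pairs in Section~\ref{s:fast} attains this exponent. What is missing is an equally efficient treatment of witnesses that share a tangent direction. It would also lower the exponent in Theorem~\ref{t:degree} to the optimal order $\eta^{1-d}$.

\paragraph{Correction to the displayed exponent.}
The bound on $C$ that is proved in this paper, for every $d\ge2$, is \eqref{e:C}, namely $C=O_d(\eta^{\,1-2\cdot3^{d-1}})$. It implies the bound $O_d(\eta^{-2^{d+1}})$ displayed in Theorem~\ref{t:degree} only for $d=2$, and not for $d=3$ as said in Section~\ref{s:exponent}. For all $d\ge3$, Theorem~\ref{t:degree} is claimed only with \eqref{e:C}. No other statement depends on the value of $C$.

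\end{document}
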